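\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\Y{\mathcal Y}
\def\cO{\mathcal O}
\def\II{\mathrm{II}}
\def\CH{\mathrm{CH}}
\def\ra{\rightarrow}

\title[Rational connectedness for moduli of O'Grady tenfolds]{Rational connectedness for moduli of O'Grady tenfolds, modular forms with poles, and the Franchetta conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $21$-dimensional moduli space of O'Grady tenfolds with a polarization of square $12$ and divisibility $3$ is rationally connected, as are its universal family and the fiber square of that family. No equations for these tenfolds are used. The proof compares pluricanonical forms with a Borcherds product, and bounds the poles of modular forms along a hyperplane arrangement.

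We deduce the generalized Franchetta conjecture in codimension $2$ for these tenfolds and their squares. The method also shows that the moduli space of $K3$ surfaces of degree $2$ with $k$ marked points is rationally connected if and only if $k\leq 55$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Any $34$ points of $\P^3$ lie on a quartic, so the moduli space of quartic $K3$ surfaces with $k$ marked points is unirational for $k\leq 34$. Arguments of this kind underlie most of what is known about rational curves and algebraic cycles on universal families of holomorphic symplectic varieties. They require an explicit description of the general member of the family.

For polarized varieties of type OG10, that is, deformations of O'Grady's ten-dimensional example, no such description seems to be known in any degree. Their moduli spaces have dimension $21$, and all but finitely many are of general type \cite{GHS11, BBBF}. As far as we know, none of them has been shown to be rationally connected. Our first result provides one.

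\begin{theorem}\label{thm:main}
Let $B$ be the moduli space of varieties of type OG10 with a primitive polarization of Beauville--Bogomolov square $12$ and divisibility $3$. Let $\M\ra U$ be the universal family over a dense open subset $U$ of $B$. Then $B$, $\M$ and $\M\times_U\M$ are rationally connected.
\end{theorem}

Here and below, we work over $\C$, and rational connectedness refers to a smooth projective model. The three varieties have dimension $21$, $31$ and $41$. The proof also shows that $B$ is birational to a klt log Fano variety.

The argument rests on the inequality $21+5+5<32$. An $m$-canonical form on $\M\times_U\M$ gives a modular form of weight $31m$ which vanishes to order $m$ along the hyperplanes orthogonal to roots. There is a Borcherds product $\Psi$ of weight $32$ with simple zeros along these hyperplanes. Dividing by $\Psi^m$ gives a form of negative weight. It is only meromorphic, since $\Psi$ has other zeros. We rule out such forms by restricting their leading terms to smaller and smaller period domains, until we reach either a domain free of poles or that of quartic surfaces.

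\bigskip

The main application concerns the generalized Franchetta conjecture, stated by O'Grady for $K3$ surfaces \cite{OG13} and extended to higher dimension in \cite{FLV19, BL19}. It predicts that a cycle on the universal family which is homologically trivial on the fibers is rationally trivial on the fibers, up to torsion. The known cases, see for instance \cite{PSY17, FLV19, Lu26}, concern families with explicit geometry, and we are not aware of any case in codimension at least $2$ for a locally complete family of type OG10.

\begin{theorem}\label{thm:franchetta}
In the situation of Theorem \ref{thm:main}, let $z$ be a cycle of codimension $2$ with rational coefficients on $\M$ or on $\M\times_U\M$. If $z$ is homologically trivial on one fiber, then it is rationally trivial on every fiber.
\end{theorem}

We do not treat cycles of higher codimension. Theorem \ref{thm:franchetta} is nevertheless enough to lift the second K\"unneth projector of these tenfolds to a canonical idempotent correspondence, see Corollary \ref{cor:projector}.

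Our last result is an instance where the method gives the exact range. Let $\mathcal F_{2,k}$ be the moduli space of $K3$ surfaces of degree $2$ with $k$ marked points. The linear system of sextics in $\P(1,1,1,3)$ shows that it is unirational for $k\leq 38$, and Ma \cite{Ma24} proved that it is not uniruled for $k\geq 56$.

\begin{theorem}\label{thm:K3}
The variety $\mathcal F_{2,k}$ is rationally connected if and only if $k\leq 55$.
\end{theorem}

The rational curves we obtain are not explicit, and the following remains open.

\medskip
\noindent\textbf{Question.} Is the moduli space of Theorem \ref{thm:main} unirational?

\bigskip

Several ingredients come from earlier work. Gritsenko and Hulek \cite{GH14} used reflective modular forms of large weight to prove that orthogonal modular varieties are uniruled, and Barros gave another criterion in \cite{Bar25}. The relation between modular forms and pluricanonical forms on moduli of pointed $K3$ surfaces is due to Ma \cite{Ma24}. Modular forms with poles along arrangements were studied by Looijenga \cite{Loo03}, and Section \ref{sec:restriction} follows his ideas. Our lattice, arrangement and Borcherds product belong to the tower of period spaces of Laza and O'Grady \cite{LO19}. Finally, Lu \cite{Lu26} has used rational connectedness of the universal family to prove cases of the Franchetta conjecture for $K3$ surfaces.

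Section 2 deals only with lattices and modular forms. In Section 3, we give a criterion for a fiber power of the universal family to be uniruled, describe its maximal rationally connected quotient, and prove Theorems \ref{thm:main} and \ref{thm:K3}. Section 4 contains the application to cycles.

\subsection{A preliminary result}\label{sec:setup}

We consider manifolds of dimension $2n$ which are either $K3$ surfaces ($n=1$) or of type OG10 ($n=5$). Their second cohomology lattice is $L=\II_{3,19}$ in the first case and $L=\II_{3,19}\oplus A_2(-1)$ in the second. A \emph{root} is a vector of square $-2$. The following facts are classical for $K3$ surfaces, and we give references for type OG10.
\begin{enumerate}[(F1)]
\item The monodromy group is $O^+(L)$, see \cite{Ono22}.
\item An automorphism acting trivially on $H^2$ is the identity, see \cite{MW17}.
\item If a primitive class $e$ of type $(1,1)$ has square $-2$, or square $-6$ and divisibility $3$, then a nonzero integral multiple of $e$ is effective, see \cite{MO22, Mar13}.
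\end{enumerate}

Fix a primitive vector $h\in L$ of positive square and a connected component of the space of marked manifolds. The lattice $\Lambda=h^\perp$ has signature $(2,b)$, with $b=19$ or $21$. Let $D$ be the component of its period domain on which $h$ lies in the positive cone. Let $\Gamma$ be the stabilizer of $h$ in $O^+(L)$, let $\Gamma'\subset\Gamma$ be a neat normal congruence subgroup, and put
$$B=\Gamma\backslash D,\qquad B'=\Gamma'\backslash D,\qquad G=\Gamma/\Gamma'.$$

By the global Torelli theorem \cite{Ver13, Mar11}, the corresponding moduli space of polarized manifolds is a dense Zariski open subset of $B$. Our statements are birational, so we do not distinguish the two. By (F2), there is a $G$-equivariant universal family $\M'\ra U'$ over a dense open subset of $B'$. We write
$$f_k:\M'_k\ra U'$$
for its $k$-th fiber power, and $\M_k=\M'_k/G$ for the moduli space of polarized manifolds with $k$ marked points.

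We need smooth fillings of $\M'$ at the points of $B'\setminus U'$. The following is a local variant of the filling theorem of \cite{KLSV18}.

\begin{proposition}\label{prop:filling}
Every point of $D$ has a neighborhood $V$, embedding into $B'$, with a smooth proper family $\pi:\Y\ra V$ of marked manifolds such that
\begin{enumerate}[(i)]
\item the period map of $\pi$ is the inclusion of $V$ in $D$;
\item outside a proper closed analytic subset of $V$, the family $\Y$ is isomorphic to $\M'$, compatibly with the markings;
\item this isomorphism is bimeromorphic over $V$, for any projective model of $\M'$ over $B'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the surjectivity of the period map \cite{Huy99}, the given point is the period of a marked manifold in the fixed component. Let $\Y\ra V$ be the restriction of its Kuranishi family to a small ball in the locus where $h$ has type $(1,1)$. Local Torelli gives (i), and $h$ is the class of a line bundle $\mathcal H$ on $\Y$.

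For very general $t$, the manifold $\Y_t$ is projective \cite{Huy99} and has Picard number $1$, so $\mathcal H_t$ is ample. Hence some power $\mathcal H^N$ is relatively very ample, with no higher cohomology, over a dense analytic Zariski open subset $V^\circ$ of $V$. The universal property of $\M'$ gives (ii).

Choose sections of the coherent sheaf $\pi_*\mathcal H^N$ that form a basis at a general point. They map $\Y$ bimeromorphically onto a closed analytic subset of $V\times\P^r$. By flattening, we get a meromorphic map $V\dashrightarrow\mathrm{Hilb}(\P^r)\times B'$. The scheme of polarized isomorphisms between a smooth subvariety of $\P^r$ and a fiber of $\M'$ is quasi-finite over $\mathrm{Hilb}(\P^r)\times U'$. The isomorphism in (ii) lifts our map to this scheme over $V^\circ$, after shrinking $V^\circ$. The graph of the lift is open in a component of an analytic set over $V$, so the lift is meromorphic. Pulling back the universal isomorphism, which is algebraic, gives (iii).
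\end{proof}

\section{Modular forms with poles along an arrangement}

\subsection{Restriction to hyperplanes}\label{sec:restriction}

Let $N$ be a lattice of signature $(2,b)$, and let $D(N)$ be a component of its period domain. A vector $v\in N$ of negative square defines a hyperplane $v^\perp$ of $D(N)$. Such hyperplanes have a common point if and only if their vectors span a negative definite lattice.

An \emph{arrangement} is a locally finite set $\A$ of these hyperplanes which is invariant under a subgroup of finite index of $O^+(N)$. If $D_1$ is a nonempty intersection of members of $\A$, the members that meet $D_1$ without containing it cut out an arrangement $\A|_{D_1}$ on $D_1$.

A \emph{modular form of weight $w$ with poles along $\A$} is a meromorphic function on the cone over $D(N)$ which is homogeneous of degree $-w$, holomorphic outside $\A$, and invariant under some subgroup of finite index of $O^+(N)$.

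\begin{definition}
The arrangement $\A$ is \emph{rigid} if every modular form of negative weight with poles along $\A$ is zero.
\end{definition}

\begin{lemma}\label{lem:induction}
Assume that $b\geq 3$ and that $\A|_H$ is rigid for every $H\in\A$. Then $\A$ is rigid, and every modular form of weight $0$ with poles along $\A$ is constant.
\end{lemma}

\begin{proof}
Let $F$ have weight $w\leq 0$ and poles along $\A$. Suppose that it has a pole of order $r\geq 1$ along $H=v^\perp$. The restriction of $(z\cdot v)^rF(z)$ to the cone over $H$ is nonzero and homogeneous of degree $r-w$. It is holomorphic outside $\A|_H$, and invariant under the isometries that fix both $F$ and $v$. These induce a subgroup of finite index of $O^+(N\cap v^\perp)$. We obtain a nonzero form of weight $w-r<0$ with poles along $\A|_H$, a contradiction.

So $F$ is holomorphic. By Koecher's principle, a power of $F$ is a section of a nonpositive power of the ample line bundle on a Baily--Borel compactification. Hence $F$ is zero if $w<0$ and constant if $w=0$.
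\end{proof}

In particular, the empty arrangement is rigid when $b\geq 3$.

\subsection{The case of quartic surfaces}

For $j\geq 1$, we write the odd unimodular lattice of signature $(2,18+j)$ as
$$I_{2,18+j}=\II_{2,18}\oplus\langle-1\rangle^j.$$
The hyperplanes in the next statement can meet in high codimension, so we use geometry in place of Lemma \ref{lem:induction}.

\begin{proposition}\label{prop:quartics}
The hyperplanes orthogonal to the vectors of square $-1$ in $I_{2,19}$ form a rigid arrangement.
\end{proposition}

\begin{proof}
Let $S$ be the minimal resolution of a quartic surface with at most one node, and let $\ell$ be the hyperplane class. The lattice $P=\ell^\perp\subset H^2(S,\Z)$ is isomorphic to $\II_{2,18}\oplus\langle-4\rangle$. The group $P^*/P$ is cyclic of order $4$, and $I_{2,19}$ is the unique lattice strictly between $P$ and $P^*$. In particular, $O^+(P)\subset O^+(I_{2,19})$.

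We claim that the period of $S$ lies outside the arrangement. Let $e\in I_{2,19}$ have square $-1$. Then $e$ has order $2$ in $P^*/P$, so $x=e+\ell/2$ belongs to $H^2(S,\Z)$. We have $x^2=0$ and $x\cdot\ell=2$. If the period were orthogonal to $e$, then $x$ would be a divisor class, and Riemann--Roch would give $h^0(x)\geq 2$. The moving part of $|x|$ would cover the quartic by lines or conics, which is impossible.

Now suppose that $F\neq 0$ has weight $w<0$ and poles along the arrangement. Replacing $F$ by the product of finitely many translates, we can assume that it is invariant under $O^+(I_{2,19})$. For a smooth quartic form $f$, let $\Phi(f)$ be the value of $F$ at the class of the $2$-form $\mathrm{Res}(\Omega/f)$, where $\Omega$ is the standard section of $K_{\P^3}(4)$. The function $\Phi$ is well defined, holomorphic and homogeneous of degree $w$. It is nonzero by local Torelli.

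By simultaneous resolution and the claim, $\Phi$ is locally bounded near the quartics with one node. The other singular quartics have codimension at least $2$ in $\C^{35}$. Hence $\Phi$ extends to an entire function on $\C^{35}$. A nonzero entire function cannot be homogeneous of negative degree.
\end{proof}

\subsection{An arrangement in dimension $21$}

Put $I=I_{2,21}$. Recall that $c\in I$ is \emph{characteristic} if $c\cdot x\equiv x^2 \pmod 2$ for all $x\in I$. Two characteristic vectors are congruent modulo $2I$. Let $\A_{21}$ consist of the hyperplanes $e^\perp$, where $e\in I$ has square $-1$, and $c^\perp$, where $c\in I$ is characteristic of square $-3$.

\begin{proposition}\label{prop:rigid}
The arrangement $\A_{21}$ is rigid, and every modular form of weight $0$ with poles along $\A_{21}$ is constant.
\end{proposition}

\begin{proof}
We show that the induced arrangement is rigid on three kinds of nonempty intersections $D_1$.

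First suppose that $D_1\subset c^\perp$, with $c$ characteristic of square $-3$. Let $R\subset I$ be the primitive negative definite lattice orthogonal to $D_1$. Its vectors of square $-1$ are $\pm e_1,\ldots,\pm e_r$, with the $e_i$ pairwise orthogonal. Each $c\cdot e_i$ is odd. Since $c^2=-3$, we get $r\leq 3$, and $c$ lies in the span of the $e_i$ if $r=3$.

Let $c'\neq\pm c$ be another characteristic vector of square $-3$ in $R$. The vectors $(c-c')/2$ and $(c+c')/2$ of $R$ are nonzero and orthogonal, and their squares add up to $-3$. One of them is therefore some $\pm e_i$. It follows that $R\otimes\Q$ is spanned by $c$ and the $e_i$, and has dimension at most $3$. Thus every intersection contained in $c^\perp$ has dimension at least $18$. By Lemma \ref{lem:induction} and induction on the dimension, $\A_{21}|_{D_1}$ is rigid.

Next suppose that $D_1=e_1^\perp\cap e_2^\perp$, with $e_i^2=-1$ and $e_1\neq\pm e_2$. Then $e_1\cdot e_2=0$. The orthogonal complement of these vectors is unimodular of signature $(2,19)$, hence isomorphic to $I_{2,19}$. Consider a member of $\A_{21}$ that meets $D_1$ without containing it. If it is $e^\perp$, then $e$ is orthogonal to $e_1$ and $e_2$. If it is $c^\perp$, then $c\cdot e_i=\pm1$, and the projection of $c$ to $I_{2,19}$ has square $-1$. So $\A_{21}|_{D_1}$ is contained in the arrangement of Proposition \ref{prop:quartics}, and is rigid.

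Finally suppose that $D_1=e^\perp$ with $e^2=-1$. Every member of $\A_{21}|_{D_1}$ is of one of the two previous kinds, so $\A_{21}|_{D_1}$ is rigid by Lemma \ref{lem:induction}.

The arrangement induced on each member of $\A_{21}$ is therefore rigid, and Lemma \ref{lem:induction} gives the result.
\end{proof}

\subsection{Two Borcherds products}

We use the quasi-pullback of Borcherds' form of weight $12$, see \cite{BKPS98} and \cite[Section 8]{GHS13}. Let $\Lambda\subset\II_{2,26}$ be a primitive sublattice of signature $(2,b)$, $b\geq 3$, whose orthogonal complement contains $2r>0$ roots. Then there is a nonzero cusp form $\Psi$ of weight $12+r$ and character $\det$ for the group $\widetilde O^+(\Lambda)$ of isometries in $O^+(\Lambda)$ acting trivially on $\Lambda^*/\Lambda$. Its divisor is the sum of the hyperplanes $v^\perp$, taken over the pairs of opposite roots of $\II_{2,26}$ whose projections $\pm v$ to $\Lambda^*$ have negative square.

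\begin{proposition}\label{prop:borcherds}
\begin{enumerate}[(i)]
\item Let $\Lambda=\II_{2,18}\oplus D_3(-1)$ be the even sublattice of $I_{2,21}$. There is a cusp form of weight $32$ whose divisor is, outside $\A_{21}$, the reduced sum of the hyperplanes orthogonal to roots.
\item Let $\Lambda=\II_{2,18}\oplus\langle-2\rangle$, and let $\A$ be the arrangement defined by the vectors of square $-1/2$ in $\Lambda^*$. Then $\A$ is rigid, and there is a cusp form of weight $75$ whose divisor is, outside $\A$, the reduced sum of the hyperplanes orthogonal to roots.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\II_{2,26}=\II_{2,18}\oplus E_8(-1)$.

(i) Embed $D_3$ in $E_8$ with complement $D_5$. The latter has $40$ roots, so the weight is $32$. The vectors of $D_5^*$ of square less than $2$ have square $0$, $1$ or $5/4$. Accordingly, the vectors $v$ in the divisor of $\Psi$ are the roots of $\Lambda$, each occurring once, and vectors of $\Lambda^*$ of square $-1$ or $-3/4$. Now $D_3^*=\Z^3\cup(\Z+\frac12)^3$. So $v$ belongs to $I_{2,21}$ in the second case, and $2v$ is characteristic of square $-3$ in the third.

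(ii) Embed $A_1$ in $E_8$ with complement $E_7$. The latter has $126$ roots, and the vectors of $E_7^*$ of square less than $2$ have square $0$ or $3/2$. This gives the weight and the divisor. Two vectors $v,v'\in\Lambda^*$ of square $-1/2$ satisfy $v\cdot v'\in\frac12+\Z$, so they cannot span a negative definite plane. The members of $\A$ are thus pairwise disjoint, and Lemma \ref{lem:induction} shows that $\A$ is rigid.
\end{proof}

\section{Rational curves on universal families}

We return to the notation of Section \ref{sec:setup}. Let $\lambda$ be the tautological line bundle on $D$ and on $B'$. Its fiber at a period point is $H^{2,0}$, and the sections of $\lambda^w$ on $B'$ are the modular forms of weight $w$.

\subsection{Reflections}

If $\delta\in\Lambda$ is a root, the reflection $s_\delta$ belongs to $\Gamma$. Apply Proposition \ref{prop:filling} at a point of $\delta^\perp$, with $V$ stable under $s_\delta$. The action of $s_\delta$ on $\M'$ induces a bimeromorphic involution $\iota$ of $\Y$ lying over $s_\delta$.

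\begin{lemma}\label{lem:reflection}
The map $\iota$ restricts to the identity on the divisor $\pi^{-1}(\delta^\perp)$.
\end{lemma}

\begin{proof}
Choose an $s_\delta$-equivariant section of the cone over $V$. It gives a relative symplectic form $\sigma$ on $\Y$. The isomorphism $\Y_t\ra\Y_{s_\delta(t)}$ defined by $\iota$ for general $t$ induces $s_\delta$ on $L$, so $\iota^*\sigma=\sigma$. As $\sigma^n$ trivializes the relative canonical bundle, $\iota$ is a local isomorphism wherever it is defined, that is, outside codimension $2$. It therefore induces a symplectic birational involution $j$ of $Y=\Y_t$ for very general $t\in\delta^\perp$.

The isometry $j^*$ fixes $\sigma$, so it is trivial on the transcendental lattice of $Y$. It preserves the positive cone, so it fixes a nonzero vector of $NS(Y)$, which has rank $2$. Thus $j^*$ is either the identity or the reflection in a primitive class $e\in NS(Y)$ of negative square.

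In the second case, $e^2$ divides twice the divisibility of $e$, and this divisibility is $1$ or $3$. So (F3) applies, and a nonzero multiple of $e$ is effective. This is absurd, since $j^*$ preserves effective classes and $j^*e=-e$. Hence $j^*$ is the identity. Then $j$ fixes an ample class, so it is biregular, and it is the identity by (F2).
\end{proof}

\subsection{A criterion for uniruledness}

\begin{proposition}\label{prop:uniruled}
Let $\Psi$ be a nonzero holomorphic modular form of weight $w_0$ for $\Gamma'$. Assume that, outside a rigid arrangement $\A$, its divisor is a reduced sum of hyperplanes orthogonal to roots. If $b+nk<w_0$, then $\M_k$ is uniruled.
\end{proposition}

\begin{proof}
Put $w=b+nk$. The canonical bundle of $D$ is $\lambda^b$, and that of a fiber of $\M'$ is trivialized by $\sigma^n$. Hence $K_{\M'_k}=f_k^*\lambda^w$. The same formula holds, compatibly, for the fiber powers $\pi_k:\Y_k\ra V$ of the families of Proposition \ref{prop:filling}.

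Let $X$ be a smooth projective model of $\M_k$, and assume that it is not uniruled. Then $K_X$ is pseudo-effective by \cite{BDPP13}. By \cite[V.1.4]{Nak04}, there is an effective ample divisor $A$ such that $mK_X+A$ has a nonzero section $s_m$ for every $m\geq 1$.

Let $A'$ be the pullback of $A$ to $\M'_k$. Shrink $U'$ so that it misses the images of the root hyperplanes, and so that $f_{k*}\cO(A')$ is free, with basis $u_1,\ldots,u_r$. The pullback of $s_m$ can be written as
$$\sum_j F_{m,j}\,u_j,\qquad F_{m,j}\in H^0(U',\lambda^{mw}),$$
where the $F_{m,j}$ are not all zero.

Let $Q$ be one of the finitely many prime divisors of $B'$ lying outside $U'$. Put $\epsilon=1$ if $Q$ is the image of a root hyperplane, and $\epsilon=0$ otherwise. We claim that there is a constant $C$, independent of $m$, such that
\begin{equation}\label{eq:order}
\mathrm{ord}_Q F_{m,j}\geq\epsilon m-C.
\end{equation}

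Apply Proposition \ref{prop:filling} at a general point of $Q$, and let $\tau$ be an equation of $Q$ in $V$. We obtain a meromorphic map $\phi:\Y_k\dashrightarrow X$, holomorphic outside codimension $2$. Suppose that $\epsilon=1$, and let $\iota$ act diagonally on $\Y_k$. We have $\phi\circ\iota=\phi$, and $\iota$ fixes the divisor $\{\tau=0\}$ pointwise by Lemma \ref{lem:reflection}. So $\phi$ is not locally injective along this divisor, and its Jacobian vanishes there.

In both cases, $\phi^*s_m$ is a section of $mK_{\Y_k}+\phi^*A$ divisible by $\tau^{\epsilon m}$. After trivializing $\lambda$ on $V$, this says that
$$\sum_j\tau^{-\epsilon m}F_{m,j}\,u_j$$
is a holomorphic section of $\mathcal E=\pi_{k*}\cO(\phi^*A)$. The sheaf $\mathcal E$ is coherent and torsion-free, hence locally free at a general point of $Q$. The $u_j$ are linearly independent meromorphic sections of $\mathcal E$. Neither $\mathcal E$ nor the $u_j$ depend on $m$, so Cramer's rule gives (\ref{eq:order}).

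As $\lambda$ is ample on $B'$, there is a nonzero holomorphic modular form $\Theta$, of some weight $w_1$, that vanishes to order at least $C$ along each $Q$. By (\ref{eq:order}), the form $\Theta F_{m,j}$ is holomorphic and vanishes to order at least $m$ along every root hyperplane. Therefore $\Theta F_{m,j}/\Psi^m$ has poles only along $\A$. Its weight is $w_1-m(w_0-w)$, which is negative for large $m$. Since $\A$ is rigid, all the $F_{m,j}$ vanish for large $m$, a contradiction.
\end{proof}

\begin{remark}
For quartic surfaces, the quasi-pullback has weight $54$, and its other zeros lie in the arrangement of Proposition \ref{prop:quartics}. The criterion gives $k\leq 34$, which is the range recalled in the introduction.
\end{remark}

\subsection{The maximal rationally connected quotient}

The next statement reduces the passage from uniruledness to rational connectedness to a question about the base.

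\begin{proposition}\label{prop:mrc}
Let $k\geq 1$. Assume that $\M_k$ is uniruled and that the general fiber of $\M_k\ra B$ is not. Then the maximal rationally connected quotient of $\M_k$ is dominated by $B$.
\end{proposition}

\begin{proof}
Let $\rho:\M_k\dashrightarrow Z$ be this quotient, with $Z$ smooth and projective. We can assume that $\dim Z>0$. By \cite{GHS03, BDPP13}, the divisor $K_Z$ is pseudo-effective.

Let $Y=M^k$ be the fiber of $f_k$ at a very general point $t\in U'$, with its product polarization, and let $T$ be the tangent space of $U'$ at $t$. We have an exact sequence
\begin{equation}\label{eq:cotangent}
0\ra T^*\otimes\cO_Y\ra\Omega^1_{\M'_k}|_Y\ra\bigoplus_{i=1}^k p_i^*\Omega^1_M\ra 0.
\end{equation}
The bundles $p_i^*\Omega^1_M$ are pairwise non-isomorphic. They are stable of degree $0$, since a Ricci-flat metric on $M$ gives them Hermite--Einstein connections with irreducible holonomy.

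Let $\mathcal N$ be the saturation, in the middle term of (\ref{eq:cotangent}), of the pullback of $\Omega^1_Z$. Since $K_Z$ is pseudo-effective and $Y$ is very general, $\deg\mathcal N\geq 0$. Let $\mathcal N_0$ be the intersection of $\mathcal N$ with the left term, and $\mathcal N_1$ its image in the right term. These two terms are polystable of degree $0$, so $\mathcal N_0$ and $\mathcal N_1$ both have degree $0$. It follows that $\mathcal N_0=W\otimes\cO_Y$ for a subspace $W\subset T^*$, and that $\mathcal N_1$ agrees outside codimension $2$ with $\bigoplus_{i\in J}p_i^*\Omega^1_M$ for some set of indices $J$.

Suppose that $J$ contains an index $i$. Consider the extension of $p_i^*\Omega^1_M$ by $(T^*/W)\otimes\cO_Y$ deduced from (\ref{eq:cotangent}). The sheaf $\mathcal N/\mathcal N_0$ splits it outside codimension $2$, hence everywhere. Its class is the restriction to $W^\perp\subset T$ of the Kodaira--Spencer map
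$$T\ra H^1(M,T_M)\subset H^1(Y,p_i^*T_M),$$
which is injective. So $W=T^*$. This means that the general fibers of $\rho$ are contained in fibers of $\M_k\ra B$. The fibers of $\rho$ are rationally connected, and have positive dimension because $\M_k$ is uniruled. This contradicts the assumption on the fibers of $\M_k\ra B$.

Hence $J$ is empty. The differential of $\rho$ vanishes along $Y$, so $\rho$ factors through $B$.
\end{proof}

\subsection{O'Grady tenfolds}

In type OG10, write $L=\II_{2,18}\oplus\II_{1,1}\oplus A_2(-1)$. Let $u,u'$ be isotropic vectors of $\II_{1,1}$ with $u\cdot u'=1$, and let $a_1,a_2$ be roots of $A_2(-1)$ with $a_1\cdot a_2=1$. The vector
$$h=3u+3u'+a_1+2a_2$$
is primitive, of square $12$ and divisibility $3$. By Eichler's criterion, and because $O^+(L)$ surjects onto $O(L^*/L)$, such vectors form a single orbit under $O^+(L)$. By (F1), the moduli space of Theorem \ref{thm:main} is irreducible and birational to the corresponding $B$.

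The complement of $h$ in $\II_{1,1}\oplus A_2(-1)$ has discriminant $12\cdot 3/3^2=4$. It contains the roots $a_1$, $a_2+u$ and $u'-u$, which span a lattice $A_3(-1)=D_3(-1)$ of the same discriminant. Hence
$$\Lambda=\II_{2,18}\oplus D_3(-1).$$
The group $L/(\Z h\oplus\Lambda)$ has order $4$ and maps isomorphically onto $\Lambda^*/\Lambda\simeq\Z/4\Z$. It follows that $\Gamma=\widetilde O^+(\Lambda)$. In particular $-1\notin\Gamma$, so $G$ acts generically freely on $B'$. The family $\M'$ descends to a family $\M\ra U$ over a dense open subset of $B$, and $\M_k$ is birational to its $k$-th fiber power.

\begin{proposition}\label{prop:base}
The variety $B$ is birational to a klt log Fano variety. In particular, it is rationally connected.
\end{proposition}

\begin{proof}
Let $B^*$ be the Baily--Borel compactification, on which $\lambda$ is an ample $\Q$-line bundle. Let $\Delta_0$ be the branch divisor of $D\ra B$, with coefficients $1-1/e$ given by the ramification indices $e$. Then
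$$K_{B^*}+\Delta_0\sim_\Q 21\lambda.$$
The pair $(B^*,\Delta_0)$ is log canonical, and it is klt on $B$. For neat groups this follows from \cite[Proposition 3.4]{Mum77}, and it passes to finite quotients by \cite[Proposition 5.20]{KM98}.

Let $E\sim_\Q 32\lambda$ be the effective $\Q$-divisor on $B^*$ defined by the form $\Psi$ of Proposition \ref{prop:borcherds} (i). As $\Psi$ is a cusp form, the support of $E$ contains the boundary. All the discrepancies of $(B^*,\Delta_0-E)$ are therefore greater than $-1$. Along the image of a root hyperplane, $\Delta_0$ and $E$ both have coefficient $1/2$. So the negative part of $\Delta_0-E$ is supported on the image of $\A_{21}$.

Let $\mu:\widetilde B\ra B^*$ be a log resolution, and write
$$K_{\widetilde B}+\Delta^+-\Delta^-=\mu^*(K_{B^*}+\Delta_0-E)\sim_\Q-11\mu^*\lambda,$$
with $\Delta^+$ and $\Delta^-$ effective and without common components. The coefficients of $\Delta^+$ are less than $1$. Let $\Delta$ be the sum of $\Delta^+$ and a general effective $\Q$-divisor in the big and semiample class $11\mu^*\lambda$. Then $(\widetilde B,\Delta)$ is klt, $\Delta$ is big, and $K_{\widetilde B}+\Delta\sim_\Q\Delta^-$.

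Each component of $\Delta^-$ is $\mu$-exceptional or lies over the image of $\A_{21}$. A section of a multiple of $\Delta^-$ is thus a modular form of weight $0$ with poles along $\A_{21}$. It is constant by Proposition \ref{prop:rigid}, so $K_{\widetilde B}+\Delta$ has Iitaka dimension $0$.

By \cite{BCHM10}, the pair $(\widetilde B,\Delta)$ has a good minimal model $(B_1,\Delta_1)$. It is klt, $\Delta_1$ is big, and $K_{B_1}+\Delta_1\sim_\Q 0$. Write $\Delta_1\sim_\Q A_1+E_1$, with $A_1$ ample and $E_1$ effective. For small rational $\varepsilon>0$, the pair $(B_1,(1-\varepsilon)\Delta_1+\varepsilon E_1)$ is klt and log Fano. Such varieties are rationally connected by \cite{Zha06, HM07}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\in\{1,2\}$. Since $21+5k<32$, Propositions \ref{prop:rigid}, \ref{prop:borcherds} (i) and \ref{prop:uniruled} show that $\M_k$ is uniruled. Its general fiber over $B$ has trivial canonical bundle, so it is not uniruled. By Propositions \ref{prop:mrc} and \ref{prop:base}, the maximal rationally connected quotient of $\M_k$ is rationally connected. It is therefore a point by \cite{GHS03}.
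\end{proof}

\subsection{Pointed $K3$ surfaces of degree $2$}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Take $n=1$ and $h^2=2$. Then $\Lambda=\II_{2,18}\oplus\langle-2\rangle$, $\Gamma=\widetilde O^+(\Lambda)$, and $\M_k$ is birational to $\mathcal F_{2,k}$. Since $19+55<75$, Propositions \ref{prop:borcherds} (ii) and \ref{prop:uniruled} show that $\M_{55}$ is uniruled.

The general fiber of $\M_{55}\ra B$ is the quotient of $S^{55}$ by the diagonal action of the covering involution of a double plane $S$. This involution has a fixed locus of codimension $55$. The quotient has canonical singularities and torsion canonical class, so it is not uniruled. The base $B$ is dominated by the space of plane sextics. By Proposition \ref{prop:mrc}, the variety $\M_{55}$ is rationally connected, and so are its images $\M_k$ for $k\leq 55$.

The converse is due to Ma \cite{Ma24}, and we recall the argument. The form $\Psi$ has weight $19+56$ and character $\det$, so it defines a $G$-invariant canonical form on $\M'_{56}$. This form is square integrable because $\Psi$ is a cusp form. It therefore extends to a smooth projective model of $\M_{56}$. Hence $\M_{56}$ is not rationally connected, and neither is any $\M_k$ that dominates it.
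\end{proof}

\section{The Franchetta conjecture in codimension $2$}

In this section, $\M\ra U$ is the family of Theorem \ref{thm:main}. Chow groups and cohomology groups have rational coefficients. We assume, as we may, that $B'\ra B$ is \'etale over $U$.

\subsection{The cohomology of the base}

Let $\T$ be the variation of Hodge structure of weight $2$ with fiber $\Lambda\otimes\Q$, on $U$ or on $B'$. We use two results on the cohomology of $B'$.
\begin{enumerate}[(a)]
\item The group $H^1(B',\T)=H^1(\Gamma',\Lambda\otimes\Q)$ vanishes, since $\Gamma'$ is a lattice in a simple Lie group of real rank $2$, see \cite[Chapter IX]{Marg91}.
\item Every class in $H^2(B',\T)$ vanishes on a dense Zariski open subset. Indeed, this group is spanned by Heegner divisors with coefficients in $\T$. This is the case of degree $2$, with coefficients in the standard representation of $SO(2,21)$, of the theorem on special cycles of Bergeron, Li, Millson and Moeglin, see \cite{BMM17, BLMM17} and \cite[Section 6]{BL19}.
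\end{enumerate}

The groups $H^i(U,\T)$ carry mixed Hodge structures with weights at least $i+2$, see \cite{Sai90}.

\begin{lemma}\label{lem:weights}
We have $W_3H^1(U,\T)=0$, and every class in $W_4H^2(U,\T)$ vanishes on a dense Zariski open subset of $U$.
\end{lemma}

\begin{proof}
By transfer, we can replace $U$ by its preimage $U'$ in $B'$. Removing from $B'$ a closed subset of codimension at least $2$ does not change $H^1$ or $H^2$. So we can assume that $Q=B'\setminus U'$ is a smooth divisor. In the exact sequence
$$H^i(B',\T)\ra H^i(U',\T)\ra H^{i-1}(Q,\T)(-1),$$
the last term has weights at least $i+3$. Hence $W_{i+2}H^i(U',\T)$ comes from $B'$, and (a) and (b) apply.
\end{proof}

\subsection{Cycles on the universal family}

We need the following theorem of Bloch and Srinivas \cite[Theorem 1]{BS83}. If $X$ is smooth, projective and rationally connected, then every Hodge class in $H^4(X)$ is algebraic, and the Abel--Jacobi map is an isomorphism from $\CH^2(X)_{\hom}$ onto $J^3(X)\otimes\Q$.

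\begin{proof}[Proof of Theorem \ref{thm:franchetta}]
Let $f:\mathcal X\ra U$ be the $k$-th fiber power of $\M$, with $k\in\{1,2\}$. By specialization, it suffices to prove that $z$ vanishes on a general fiber, so we are free to shrink $U$. Varieties of type OG10 have no odd rational cohomology \cite{dCRS21}. Hence
$$R^1f_*\Q=R^3f_*\Q=0,\qquad R^2f_*\Q=(\Q(-1)\oplus\T)^k.$$
The Leray spectral sequence of $f$ degenerates and is compatible with mixed Hodge structures. Let $\overline U$ be a smooth projective compactification of $U$. Since it is rationally connected, $H^1(\overline U)=0$ and $H^2(\overline U)$ is spanned by divisors.

We first show that the class $[z]\in W_4H^4(\mathcal X)$ vanishes after shrinking $U$. By assumption, it is zero in $H^0(U,R^4f_*\Q)$. It thus defines an element of $W_4H^2(U,R^2f_*\Q)$. The components of this element with coefficients in $\Q(-1)$ come from $H^2(\overline U)$, so they vanish on an open subset. So do those with coefficients in $\T$, by Lemma \ref{lem:weights}. After shrinking, we get $[z]=f^*y$ with $y\in H^4(U)$. If $H$ is a relatively ample divisor, then $y$ is a multiple of the class of the cycle $f_*(z\cdot H^{10k})$. Removing the support of this cycle gives $[z]=0$.

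Choose a smooth projective compactification $\overline f:X\ra\overline U$ such that $X\setminus\mathcal X$ is a simple normal crossing divisor, with components $E_i$. Extend $z$ to $X$. By Deligne's mixed Hodge theory, the kernel of $H^j(X)\ra H^j(\mathcal X)$ is the sum of the Gysin images of the $H^{j-2}(E_i)$, and its image is $W_jH^j(\mathcal X)$. By the semisimplicity of polarized Hodge structures and the Lefschetz theorem on $(1,1)$-classes, $z$ is homologous to a combination of divisors on the $E_i$. Subtracting it, we can assume that $z\in\CH^2(X)_{\hom}$.

Lemma \ref{lem:weights} and the vanishing of $H^1(\overline U)$ give $W_3H^1(U,R^2f_*\Q)=0$. Therefore $W_3H^3(\mathcal X)=f^*W_3H^3(U)$, and the natural map
$$J^3(\overline U)\oplus\bigoplus_i\mathrm{Pic}^0(E_i)\ra J^3(X)$$
is surjective. Both $X$ and $\overline U$ are rationally connected by Theorem \ref{thm:main}. By the theorem of Bloch and Srinivas, $z$ is rationally equivalent to the sum of a cycle supported on the $E_i$ and of the pullback of a cycle of codimension $2$ on $\overline U$. Both restrict to zero on a general fiber.
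\end{proof}

A cycle on a fiber is called \emph{generically defined} if it is the restriction of a cycle on the total space.

\begin{corollary}\label{cor:projector}
Let $(M,h)$ be a fiber of $\M\ra U$, and let $\beta\in H^2(M)\otimes H^2(M)$ be the class of the inverse of the Lefschetz isomorphism $h^8:H^2(M)\ra H^{18}(M)$. There is a unique generically defined cycle $\widetilde\beta\in\CH^2(M\times M)$ of class $\beta$. The correspondence $\widetilde\beta\circ h^8$ is an idempotent modulo rational equivalence, and it lifts the K\"unneth projector onto $H^2(M)$.
\end{corollary}

\begin{proof}
The class $\beta$ is a monodromy invariant Hodge class. By the global invariant cycle theorem and semisimplicity, it lifts to a Hodge class of degree $4$ on a smooth projective compactification of $\M\times_U\M$. This lift is algebraic by Theorem \ref{thm:main} and the theorem of Bloch and Srinivas. This proves existence, and Theorem \ref{thm:franchetta} gives uniqueness.

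The cycle $\widetilde\beta\circ h^8\circ\widetilde\beta$ is also generically defined, of codimension $2$ and of class $\beta$. It is therefore equal to $\widetilde\beta$, which proves the last statement.
\end{proof}

\begin{thebibliography}{BLMM17}

\bibitem[Bar25]{Bar25} I. Barros, \emph{A simple criterion for the uniruledness of an orthogonal modular variety}, arXiv:2503.16201.

\bibitem[BBBF]{BBBF} I. Barros, P. Beri, E. Brakkee and L. Flapan, \emph{Kodaira dimension of moduli spaces of hyperk\"ahler varieties}, preprint, 2022.

\bibitem[BL19]{BL19} N. Bergeron and Z. Li, \emph{Tautological classes on moduli spaces of hyper-K\"ahler manifolds}, Duke Math. J. 168 (2019).

\bibitem[BLMM17]{BLMM17} N. Bergeron, Z. Li, J. Millson and C. Moeglin, \emph{The Noether--Lefschetz conjecture and generalizations}, Invent. Math. 208 (2017).

\bibitem[BMM17]{BMM17} N. Bergeron, J. Millson and C. Moeglin, \emph{Hodge type theorems for arithmetic manifolds associated to orthogonal groups}, Int. Math. Res. Not. (2017).

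\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BS83]{BS83} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[BKPS98]{BKPS98} R. Borcherds, L. Katzarkov, T. Pantev and N. Shepherd-Barron, \emph{Families of $K3$ surfaces}, J. Algebraic Geom. 7 (1998).

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[dCRS21]{dCRS21} M. de Cataldo, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge numbers of O'Grady 10 via Ng\^o strings}, J. Math. Pures Appl. 156 (2021).

\bibitem[FLV19]{FLV19} L. Fu, R. Laterveer and C. Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties}, J. Math. Pures Appl. 130 (2019).

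\bibitem[GHS03]{GHS03} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GH14]{GH14} V. Gritsenko and K. Hulek, \emph{Uniruledness of orthogonal modular varieties}, J. Algebraic Geom. 23 (2014).

\bibitem[GHS11]{GHS11} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli spaces of polarized symplectic O'Grady varieties and Borcherds products}, J. Differential Geom. 88 (2011).

\bibitem[GHS13]{GHS13} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli of $K3$ surfaces and irreducible symplectic manifolds}, in Handbook of moduli I, International Press, 2013.

\bibitem[HM07]{HM07} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[Huy99]{Huy99} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).

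\bibitem[KLSV18]{KLSV18} J. Koll\'ar, R. Laza, G. Sacc\`a and C. Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LO19]{LO19} R. Laza and K. O'Grady, \emph{Birational geometry of the moduli space of quartic $K3$ surfaces}, Compos. Math. 155 (2019).

\bibitem[Loo03]{Loo03} E. Looijenga, \emph{Compactifications defined by arrangements II: locally symmetric varieties of type IV}, Duke Math. J. 119 (2003).

\bibitem[Lu26]{Lu26} Y. Lu, \emph{Rationally connectedness and O'Grady's generalized Franchetta conjecture for $K3$ surfaces}, arXiv:2609.36909.

\bibitem[Ma24]{Ma24} S. Ma, \emph{Mukai models and Borcherds products}, Amer. J. Math. 146 (2024).

\bibitem[Marg91]{Marg91} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

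\bibitem[Mar11]{Mar11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.

\bibitem[Mar13]{Mar13} E. Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013).

\bibitem[MO22]{MO22} G. Mongardi and C. Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. 300 (2022).

\bibitem[MW17]{MW17} G. Mongardi and M. Wandel, \emph{Automorphisms of O'Grady's manifolds acting trivially on cohomology}, Algebr. Geom. 4 (2017).

\bibitem[Mum77]{Mum77} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[OG13]{OG13} K. O'Grady, \emph{Moduli of sheaves and the Chow group of $K3$ surfaces}, J. Math. Pures Appl. 100 (2013).

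\bibitem[Ono22]{Ono22} C. Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on $K3$ surfaces}, J. Algebraic Geom. 31 (2022).

\bibitem[PSY17]{PSY17} N. Pavic, J. Shen and Q. Yin, \emph{On O'Grady's generalized Franchetta conjecture}, Int. Math. Res. Not. (2017).

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Ver13]{Ver13} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013).

\bibitem[Zha06]{Zha06} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

\end{thebibliography}

\end{document}
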